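\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfd}{\mathbf d}
\newcommand{\cl}{\mathsf c}
\newcommand{\wM}{\widetilde M}
\newcommand{\wT}{\widetilde\Theta}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\la}{\mathrm{la}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}

\title{Zeta invariants of arbitrary closed 1-forms}
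\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez L\'opez, Kordyukov and Leichtnam attached a zeta invariant $\zeta(1,z)$, $z=\mu+i\nu$, to Witten's perturbation of the de~Rham complex by a closed real 1-form. They studied its limit as $\mu\to+\infty$ for Morse forms, under conditions on the metric and on the instantons of an auxiliary vector field. We prove that the limit exists, uniformly in $\nu$, for every smooth closed 1-form and every Riemannian metric, and we compute it. The error is $O(\mu^{-1})$ for all Morse forms. Our formula also corrects the value stated in their work. It follows that the distribution occurring in the trace formula for foliated flows is always defined. In even dimension, a nonzero form can be given any real limit by changing the metric in a small ball. One step of the proof shows that a smooth closed 1-form on a closed manifold is always exact near its zero set.
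\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Witten's perturbations and the zeta invariant}

Let $(M,g)$ be a closed connected Riemannian $n$-manifold and $\eta$ a smooth closed real 1-form on $M$. For $z=\mu+i\nu\in\C$, put $d_z=d+z\,{\eta\wedge}$, let $\delta_z$ be its adjoint, and let $\Delta_z=d_z\delta_z+\delta_zd_z$. \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL} introduced the meromorphic function $\zeta(s,z)=\Str({\eta\wedge}\,\delta_z\Delta_z^{-s})$, where $\ker\Delta_z$ is omitted. They proved that it is regular at $s=1$, with
\begin{equation}\label{e:zeta}
\zeta(1,z)=\int_0^\infty\Str\big({\eta\wedge}\,\delta_ze^{-t\Delta_z}\big)\,dt\;.
\end{equation}
The limits of this \emph{zeta invariant} as $\mu\to\pm\infty$ give a contribution of the compact leaves to their trace formula for foliated flows \cite{AKL2}. The limits are studied in \cite{AKL} under the following conditions.
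\begin{enumerate}[(a)]
\item $\eta$ is a Morse form, and $g$ is Euclidean in Morse coordinates at its zeros.
\item $X$ is a gradient-like Smale vector field with zeros of Morse type.
\item $X$ and $\eta$ have the same zeros and the same Morse coordinates there, and $\eta(X)<0$ elsewhere.
\item The largest integral of $\eta$ along an instanton of $X$ leaving a zero of index $k$ is a number $-a_k$ that depends only on $k$.
\end{enumerate}
Write $\zeta=\zeta_\sm+\zeta_\la$, separating the eigenvalues of $\Delta_z$ in $(0,1]$ from those in $(1,\infty)$. Let $\psi$ be the Mathai--Quillen current of $g$ on $TM$. Under (a)--(c), \cite[Theorem~1.2~(i)]{AKL} gives
\begin{equation}\label{e:la}
\zeta_\la(1,z)=\int_M\eta\wedge(-X)^*\psi+O(\mu^{-1})\quad(\mu\to+\infty)\;,
\end{equation}
uniformly in $\nu$. Under (a)--(d), part (ii) of the same theorem asserts that $\zeta_\sm(1,z)$ tends to $\sum_k(-1)^k(1-e^{a_k})m^1_k$, where $m^1_k$ is the number of small eigenvalues on $d_z$-exact $k$-forms.

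Three other works are close to our subject. Braverman \cite{Br} described the growth of analytic torsion under the deformation by a Morse function. Burghelea and Haller \cite{BH} treated the torsion of acyclic representations as the modulus of a rational function. Le~Peutrec, Nier and Viterbo \cite{LNV} found the exponential rates of the small eigenvalues for a function with finitely many critical values.

\subsection{The limit of the zeta invariant}

We remove all of (a)--(d). The zero set of $\eta$, its periods and the metric are arbitrary.

The limit is expressed with the following data, defined in Sections~\ref{s:rates} and~\ref{s:limit}. Let $b_k$ be the Novikov Betti numbers of $[\eta]$. Compactly supported closed forms on the covering defined by $[\eta]$ provide bases of the cohomology of $d_z$ for $\mu\gg0$. The $L^2$ Gram determinant $G_k$ of the basis in degree $k$ turns out to be $e^{2\sigma_k\mu+o(\mu)}$, with $\sigma_k$ independent of $g$. Take any $X$ satisfying (b), with no relation to $\eta$ or $g$. The torsion $T(z)$ of its perturbed Morse complex, with respect to those bases, is a quotient of exponential polynomials. Its leading exponent is denoted by $\deg T$.

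\begin{thm}\label{t:main}
For every smooth closed real $1$-form $\eta$ and every metric $g$, the zeta invariant $\zeta(1,z)$ converges as $\mu\to+\infty$, uniformly in $\nu$, to
\begin{equation}\label{e:z}
\bfz=\bfz(g,\eta)=\int_M\eta\wedge(-X)^*\psi+\deg T-\sum_{k=0}^n(-1)^k\sigma_k\;.
\end{equation}
The error is $O(\mu^{-1})$ if $\eta$ is a Morse form, and $O(e^{-c\mu})$ for some $c>0$ if all $b_k$ vanish.
\end{thm}

No rate is claimed in the remaining cases. The limit as $\mu\to-\infty$ is $\bfz_-=-\bfz(g,-\eta)$, because $\zeta(1,z)$ changes sign when $(z,\eta)$ is replaced with $(-z,-\eta)$.

The limit has a simpler form in two cases. Let $e(g)$ be the Euler density, which is zero for odd $n$. For $h\in C^\infty(M,\R)$, consider the min-max values
\[
\rho_{k,j}(h)=\inf\big\{\,t\mid\rank\big(H^k(M)\to H^k(\{h<t\})\big)\ge j\,\big\}\quad(1\le j\le\dim H^k(M))\;.
\]
Let also $\ell_{k,j}=\lim_{\mu\to+\infty}\max\{0,-(2\mu)^{-1}\log\lambda_{k,j}\}$, where $\lambda_{k,j}$ is the $j$th eigenvalue of $\Delta_z$ on $d_z$-exact $k$-forms. These limits exist by Proposition~\ref{p:rates}.

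\begin{thm}\label{t:cases}
\begin{enumerate}[{\rm(i)}]
\item For every $h\in C^\infty(M,\R)$,
\[
\bfz(g,dh)=-\int_Mh\,e(g)+\sum_{k,j}(-1)^k\rho_{k,j}(h)\;.
\]
\item Under {\rm(a)--(c)}, only finitely many $\ell_{k,j}$ are nonzero and, uniformly in $\nu$,
\[
\zeta_\sm(1,z)=\sum_{k,j}(-1)^{k-1}\ell_{k,j}+O(\mu^{-1})\;.
\]
\end{enumerate}
\end{thm}

When the nonzero $\ell_{k,j}$ equal $a_k$, part (ii) gives $-a_k$ where \cite[Theorem~1.2~(ii)]{AKL} has $1-e^{a_k}$. That expression is incorrect, as Example~\ref{x:circle} shows directly on the circle. (All references to \cite{AKL} are to its arXiv version.)

\subsection{Prescription of the limit}

\begin{thm}\label{t:prescribe}
\begin{enumerate}[{\rm(i)}]
\item Let $n$ be even, and let $B$ be a nonempty open set where $\eta$ has no zeros. For every $\tau\in\R$, one can change $g$ inside $B$ so that $\bfz=\tau$. If $M$ is orientable, then also $\bfz_-=\tau$.
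\item If $n$ is odd, then $\bfz$ is independent of $g$. If moreover all $b_k$ vanish, then $\bfz$ depends only on $[\eta]$.
\end{enumerate}
\end{thm}

For orientable manifolds of even dimension, this gives the prescription of both limits stated in \cite[Theorem~1.3]{AKL}, now without changing $\eta$. In odd dimension, and for non-orientable manifolds, that statement fails in general (Examples~\ref{x:odd} and~\ref{x:nonor}).

\subsection{The associated distribution}

For a Schwartz function $f$ on $\R$ with Fourier transform $\hat f$, set
\begin{equation}\label{e:Zmu}
\langle Z_\mu,f\rangle=\frac1{2\pi}\int_0^\infty\int_{-\infty}^\infty\Str\big({\eta\wedge}\,\delta_ze^{-t\Delta_z}\big)\,\hat f(\nu)\,d\nu\,dt\;.
\end{equation}
The sign is opposite to that of \cite[(1.4)]{AKL}; it is chosen to match \eqref{e:zeta}. The next result extends \cite[Theorem~1.4]{AKL} to all forms and metrics, with the value \eqref{e:z}.

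\begin{thm}\label{t:dist}
For all $\eta$ and $g$, \eqref{e:Zmu} defines a tempered distribution $Z_\mu$ when $\mu\gg0$, and $Z_\mu\to\bfz\,\delta_0$ in the strong topology as $\mu\to+\infty$.
\end{thm}

\subsection{Some ideas of the proofs}

As in \cite{AKL}, the zeta invariant is a derivative of the analytic torsion, to which the theorem of Bismut and Zhang \cite{BZ1,BZ2} applies. We use it for the whole torsion, without splitting the spectrum. This reduces Theorem~\ref{t:main} to proving $\partial_z\log G_k\to\sigma_k$.

The estimate $\log G_k=2\sigma_k\mu+o(\mu)$ comes from a comparison with \v Cech complexes of small mesh (Section~\ref{s:rates}). The difficulty is to differentiate it. There is no local model at the zeros, there may be infinitely many exponential scales in the spectrum, and the periods may be dense in $\R$.

We first show that $\eta$ is exact near its zeros (Section~\ref{s:zeros}). Hence its periods can be varied by complex amounts of size comparable to $\mu$ without changing the operator near the zeros. This gives a holomorphic periodic family of finite dimensional complexes (Section~\ref{s:small}), and $G_k$ is essentially a quotient of squared norms of two Fourier series. Cauchy's estimates show that finitely many coefficients matter. These are concentrated at different levels of a local primitive of $\eta$, so they cannot cancel, and the levels determine the derivative (Section~\ref{s:gram}).

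The weighted estimates follow Agmon \cite{Ag} and Helffer--Sj\"ostrand \cite{HS}, and the holomorphic family is of Combes--Thomas type \cite{CT}. Passing to a torus of cohomology classes to get uniformity in $\nu$ is an idea of \cite{AKL}.

\section{Closed 1-forms near their zeros}\label{s:zeros}

\subsection{Preliminaries and notation}

Let $\Omega$ be the space of smooth complex forms on $M$, with the $L^2$ norm. For a closed complex 1-form $\beta$, let $d_\beta=d+{\beta\wedge}$, $D_\beta=d_\beta+d_\beta^*$ and $\Delta_\beta=D_\beta^2$. Put $\cl(\beta)={\beta\wedge}-\iota_\beta$, extended $\C$-linearly in $\beta$. Then $[D_\beta,f]=\cl(df)$ for any function $f$. For real closed $\beta,\beta'$, we have $\Delta_{\mu\beta+i\beta'}=\Delta_{i\beta'}+\mu\mathsf H_\beta+\mu^2|\beta|^2$, where $\mathsf H_\beta$ has order zero and is independent of $\beta'$. So, for $\mu>0$,
\begin{equation}\label{e:bochner}
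\|D_{\mu\beta+i\beta'}v\|^2\ge\mu^2\big\||\beta|v\big\|^2-C\mu\|v\|^2\;.
\end{equation}
Constants $C,c>0$ may change from line to line. They may depend on auxiliary choices, but never on $\mu$ or on imaginary parameters such as $\beta'$, $\nu$ or $y$ below. For operators, $O(\cdot)$ refers to the $L^2$ operator norm.

Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a basis of the group of periods of $\eta$. Thus $\gamma\mapsto\gamma\cdot\lambda$ is injective on $\Z^r$. There are smooth maps $\Theta:M\to\R^r/\Z^r$ and $h:M\to\R$ such that
\[
\eta=dh+\lambda\cdot\omega\;,\quad\omega=d\Theta\;.
\]
Let $\pi:\wM\to M$ be the pull-back of the covering $\R^r\to\R^r/\Z^r$, and let $\wT:\wM\to\R^r$ be the lift of $\Theta$. Then $\tilde h=h+\lambda\cdot\wT$ is a primitive of $\pi^*\eta$. The zero set of $\eta$ is denoted by $\XX$.

\subsection{Exactness near the zero set}

The next result is proved in \cite[Lemmas~1 and~2]{FKLZ} when $[\eta]$ is integral or $\XX$ is a Euclidean neighborhood retract. For the general case we use Yomdin's quantitative Sard theorem \cite{Yo}: the critical values of a $C^p$ function on a closed $n$-ball form a set of upper box dimension at most $n/p$.

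\begin{prop}\label{p:exact}
The form $\eta$ is exact on some neighborhood of $\XX$.
\end{prop}

\begin{proof}
Assume $r\ge1$ and fix $0<s<1/r$. Cover $M$ by finitely many small convex balls $B_i$, and let $h_i$ be a branch of $\tilde h$ near $\overline{B_i}$. On $B_i\cap B_j$ we have $h_i-h_j=\gamma_{ij}\cdot\lambda$ with $\gamma_{ij}\in\Z^r$. By Yomdin's theorem, the open $\epsilon$-neighborhood of $h_i(\XX\cap\overline{B_i})$ in $\R$ has $O(\epsilon^{-s})$ components $J$, of total length $O(\epsilon^{1-s})$. The sets $B_{i,J}=B_i\cap h_i^{-1}(J)$ cover a neighborhood $U_\epsilon$ of $\XX$.

Form the graph with vertices $(i,J)$ and an edge whenever two of these sets meet. Label an edge from $(i,J)$ to $(j,J')$ by $\gamma_{ij}$. Let $\Gamma_\epsilon\subset\Z^r$ be the group generated by the sums of the labels along closed paths. It is already generated by the simple cycles. Consider a simple cycle with vertices $(i_p,J_p)$ and sum $\gamma$, and take $x_p\in B_{i_p,J_p}\cap B_{i_{p+1},J_{p+1}}$. Then
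\[
|\gamma|=O(\epsilon^{-s})\;,\quad
|\gamma\cdot\lambda|=\Big|\sum_p\big(h_{i_p}(x_p)-h_{i_p}(x_{p-1})\big)\Big|\le\sum_p|J_p|=O(\epsilon^{1-s})\;.
\]

The groups $\Gamma_\epsilon$ decrease as $\epsilon\downarrow0$, so their real span is a fixed space $V$ for small $\epsilon$. Suppose $q=\dim V>0$, and choose a basis of $V$ consisting of $q$ sums of simple cycles. Its Gram determinant is a positive integer. By Cramer's rule, the coordinates of a unit vector of $V$ in this basis are $O(\epsilon^{-s(q-1)})$. Hence the functional $v\mapsto v\cdot\lambda$ has norm $O(\epsilon^{1-qs})$ on $V$, and so it vanishes there. This is impossible because $V$ contains a nonzero integer vector.

Thus $\Gamma_\epsilon=0$ for small $\epsilon$. The labels then form a coboundary, and the functions $h_i|_{B_{i,J}}$, shifted by constants, glue to a primitive of $\eta$ on $U_\epsilon$.
\end{proof}

By Proposition~\ref{p:exact} and the injectivity of $\gamma\mapsto\gamma\cdot\lambda$, the map $\Theta$ lifts to $\R^r$ near $\XX$. Subtract from $\Theta$ the product of this lift and a cut-off function, and adjust $h$ accordingly. In this way we assume from now on that
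\begin{equation}\label{e:U}
\Theta=0\quad\text{and}\quad\eta=dh\quad\text{on an open set }U\supset\XX\;.
\end{equation}

\section{Exponential rates}\label{s:rates}

\subsection{Preliminaries on complexes with scalar products}

Let $(V,d)$ be a finite dimensional complex with a scalar product, or a complex $(\Omega,d_\beta)$. Let $\tau_{k,1}(V)\ge\tau_{k,2}(V)\ge\cdots$ be the singular values of
\[
d^{-1}:d(V^{k-1})\to V^{k-1}/\ker d\;,
\]
followed by zeros if there are finitely many. The nonzero ones are the inverse square roots of the eigenvalues of the Laplacian on $d(V^{k-1})$. Cohomology carries the quotient norm, which is the norm of harmonic representatives.

The following is a version of the homotopy invariance argument of Gromov and Shubin \cite{GS}.

\begin{lem}\label{l:stab}
Let $\Phi:V\to V'$ and $\Psi:V'\to V$ be bounded chain maps with $1-\Psi\Phi=dK+Kd$, where $K$ is bounded. Then
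\[
\tau_{k,j}(V)\le\|\Phi\|\|\Psi\|\,\tau_{k,j}(V')+\|K\|\;.
\]
Moreover $\Phi$ multiplies the Gram determinant of $b$ cohomology classes by at most $\|\Phi\|^{2b}$, and similarly for $\Psi$.
\end{lem}

\begin{proof}
On exact elements, $d^{-1}=\Psi d^{-1}\Phi+K$ modulo $\ker d$. The first claim follows by the min-max principle. The second holds because the map induced by $\Phi$ in cohomology has norm at most $\|\Phi\|$.
\end{proof}

Suppose $V$ has finite dimension and $A=d|_{V^{k-1}}$ has rank $m$. Let $a_1,\dots,a_b\in V^k$ be cocycles. The operator $\Lambda^mA$ has rank one, and its image is the top exterior power of $\im A$. So, with Hilbert--Schmidt norms,
\begin{equation}\label{e:wedge}
\|\Lambda^mA\|=\prod_{j=1}^m\tau_{k,j}^{-1}\;,\qquad
\det\big(\langle[a_i],[a_j]\rangle\big)=\frac{\|a_1\wedge\dots\wedge a_b\wedge\Lambda^mA\|^2}{\|\Lambda^mA\|^2}\;.
\end{equation}

\subsection{Finite models}

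We say that an operator has \emph{propagation} at most $\epsilon$ if it enlarges supports by at most $\epsilon$.

\begin{lem}\label{l:model}
For every $\epsilon>0$, there is a finite dimensional complex $(\mathbf C,\bfd)$, with an orthonormal basis whose elements are regarded as supported at points $x_I\in M$, with the following property. There are bounded chain maps $\Phi:\Omega\to\mathbf C$ and $\Psi:\mathbf C\to\Omega$, and bounded homotopies $K$ and $\mathbf K$, such that
\[
1-\Psi\Phi=dK+Kd\;,\quad1-\Phi\Psi=\bfd\mathbf K+\mathbf K\bfd\;,
\]
and $\bfd$, $\Phi$, $\Psi$, $K$ and $\mathbf K$ have propagation at most $\epsilon$.
\end{lem}

\begin{proof}
Take a finite cover by convex balls of radius $\varrho$. Let $\mathbf C$ be its \v Cech complex with coefficients in $\C$, and choose a point $x_I$ in each nonempty intersection. Both $\Omega$ and $\mathbf C$ embed in the \v Cech--de~Rham complex \cite[\S8]{BT}. The cones of these embeddings are the two augmented double complexes. The rows of the first are contracted by a partition of unity. The columns of the second are contracted by the geodesic homotopies to the points $x_I$.

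In either case, let $\partial$ be the total differential and $k$ the contraction. Then $\partial k+k\partial=1+N$, where $N$ commutes with $\partial$ and shifts the form degree by one. Thus $N^{n+2}=0$, and $k(1+N)^{-1}$ contracts the cone. The entries of these two contractions give operators $\Phi_0,\Psi,K_0,\mathbf K_0$ satisfying the stated identities. They are continuous in the $C^\infty$ topology, and their propagation is at most $C_n\varrho$, where $C_n$ depends only on $n$.

To get bounded operators, take an even Schwartz function $\phi$ with $\phi(0)=1$ and $\supp\hat\phi\subset[-\varrho,\varrho]$. Put $D=d+d^*$, $R=\phi(D)$ and $Q=d^*\phi_1(D)$, where $\phi_1(x)=(1-\phi(x))/x^2$. Then $R$ is smoothing, $Q$ is bounded, and $1-R=dQ+Qd$. Both have propagation at most $\varrho$, by the Paley--Wiener theorem and finite propagation speed \cite{CGT}. Take $\Phi=\Phi_0R$, $K=Q+K_0R$ and $\mathbf K=\mathbf K_0+\Phi_0Q\Psi$, with $\varrho$ small.
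\end{proof}

\subsection{Rates of eigenvalues and Gram determinants}

A \emph{potential} is a smooth complex function $u$ on $\wM$ whose differential descends to $M$. We write $d_u$ and $D_u$ for $d_{du}$ and $D_{du}$. The main examples are
\[
u_{\mu,w}=\mu\tilde h+w\cdot\wT\quad(w\in\C^r)\;.
\]
For a compactly supported form $\alpha$ on $\wM$, let $\alpha_u=\pi_*(e^{-u}\alpha)\in\Omega$, where $\pi_*$ is the sum over the sheets. Then $d_u\alpha_u=(d\alpha)_u$. For $f\in C^\infty(M,\C)$, multiplication by $e^{-f}$ is an isomorphism $(\Omega,d_u)\to(\Omega,d_{u+f})$ that maps $\alpha_u$ to $\alpha_{u+f}$. It is unitary if $f$ is imaginary. In particular,
\begin{equation}\label{e:gauge}
z\tilde h=u_{\mu,i\nu\lambda}+i\nu h
\end{equation}
shows that $d_z$ is unitarily equivalent to $d_{u_{\mu,iy}}$ with $y=\nu\lambda$.

For small $\epsilon$, the operators of Lemma~\ref{l:model} lift equivariantly to $\wM$, and the lifts satisfy the same identities. So $H^k_c(\wM)$ is the cohomology of a finitely generated free complex $\widetilde{\mathbf C}$ over $\C[\Z^r]$. Its rank is the Novikov Betti number $b_k$. Fix compactly supported closed $k$-forms $\alpha_{k,1},\dots,\alpha_{k,b_k}$ on $\wM$ whose classes are independent over $\C[\Z^r]$. Let $G_k(u)$ be the Gram determinant of the classes of the forms $(\alpha_{k,j})_u$ in $H^k(\Omega,d_u)$, with $G_k=1$ if $b_k=0$. Write also $\tau_{k,j}(u)=\tau_{k,j}(\Omega,d_u)$.

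\begin{prop}\label{p:rates}
For $\mu\gg0$, $y\in\R^r$ and $u=u_{\mu,iy}$, the forms $(\alpha_{k,j})_u$ represent a basis of $H^k(\Omega,d_u)$. There are real numbers $\sigma_k$ and $\ell_{k,1}\ge\ell_{k,2}\ge\dots\ge0$, independent of $g$, such that $\ell_{k,j}\to0$ as $j\to\infty$ and, uniformly in $y$,
\[
\log G_k(u)=2\sigma_k\mu+o(\mu)\;,\quad\log^+\tau_{k,j}(u)=\ell_{k,j}\mu+o(\mu)\;.
\]
\end{prop}

\begin{proof}
Let $S$ be any of the operators of Lemma~\ref{l:model}. Define $S_u$ locally as $e^{-u}Se^u$, using a branch of $u$; the choice of branch is irrelevant. These operators form a homotopy equivalence between $(\Omega,d_u)$ and $(\mathbf C,\bfd_u)$. Partitioning $M$ into finitely many sets of diameter at most $\epsilon$, we get
\[
\|S_u\|\le C_\epsilon\,e^{2\epsilon\mu\|\eta\|_\infty}\;.
\]

The matrix $\bfd_u$ and the vectors $\Phi_u(\alpha_{k,j})_u$ come from a fixed matrix and fixed vectors over $\C[\Z^r]$. One evaluates the Laurent polynomials at $e^{\mu\lambda+iy}$, and rescales the basis by the values of $e^{\pm u}$ at lifts of the points $x_I$. Since $\gamma\mapsto\gamma\cdot\lambda$ is injective, each nonzero Laurent polynomial has a single dominant monomial as $\mu\to+\infty$. Thus any minor formed from these columns is either identically zero, or has modulus $(C+o(1))e^{x\mu}$ for some $C>0$ and $x\in\R$, uniformly in $y$.

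So, for $\mu\gg0$, all ranks equal their values over the field of fractions. This proves the first assertion. The product of the $j$ largest singular values of $\bfd_u$ is comparable to $\|\Lambda^j\bfd_u\|$. Together with \eqref{e:wedge}, this shows that both asymptotic formulas hold for $(\mathbf C,\bfd_u)$, with some constants $\sigma_k^\epsilon$ and $\ell_{k,j}^\epsilon$.

Now apply Lemma~\ref{l:stab} in both directions. The upper and lower limits of $(2\mu)^{-1}\log G_k(u)$ and $\mu^{-1}\log^+\tau_{k,j}(u)$, taken uniformly in $y$, lie within $C\epsilon$ of $\sigma_k^\epsilon$ and $\ell_{k,j}^\epsilon$. Here $C$ is independent of $\epsilon$ and $j$. Letting $\epsilon\to0$, we see that the limits exist. Also $\ell_{k,j}\le C\epsilon$ for $j>\dim\mathbf C$. Finally, changing $g$ gives an equivalent $L^2$ norm, which does not affect the limits.
\end{proof}

\begin{rem}
If $\eta=dh$, the positive $\ell_{k,j}$ are the lengths of the finite bars of the persistence module $H^{k-1}(\{h<t\})$. Indeed, filter the nerve of the cover by the largest value of $h$ at the centers of the balls. By Barannikov's normal form \cite{Ba}, its bar lengths are within $O(\epsilon)$ of the $\ell^\epsilon_{k,j}$. The operators of Lemma~\ref{l:model} give an $O(\epsilon)$-interleaving with the sublevel sets of $h$, so the stability theorem \cite{CSGO} applies. This gives, for every smooth $h$, the Arrhenius law conjectured in \cite{LNV}. We do not use it below.
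\end{rem}

\section{A holomorphic family of small complexes}\label{s:small}

\subsection{Localization}

\begin{lem}\label{l:agmon}
Let $\beta$ be a closed real $1$-form without zeros on a compact set $N$. There are $a,c_0>0$ such that, for $\mu\gg0$ and every closed real $1$-form $\beta'$, the spectral projection $S$ of $D=D_{\mu\beta+i\beta'}$ for $[-c_0\mu,c_0\mu]$ satisfies $\|1_NS\|\le e^{-a\mu}$.
\end{lem}

\begin{proof}
Take a smooth $\varrho:M\to[0,1]$, equal to $1$ near $N$, and $c_0>0$ such that $|\beta|\ge4c_0$ on $\supp\varrho$. Take a smooth $\phi\ge0$, supported in the interior of $\{\varrho=1\}$, with $|d\phi|\le c_0$ and equal to a constant $2a>0$ on $N$. The operator $Y=\varrho e^{\mu\phi}S$ satisfies
\[
DY=YDS+\mu\,\cl(d\phi)Y+\cl(d\varrho)S\;.
\]
By \eqref{e:bochner}, $3c_0\mu\|Y\|\le\|DY\|\le2c_0\mu\|Y\|+C$ for $\mu\gg0$. So $Y$ is uniformly bounded, and the lemma follows.
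\end{proof}

Fix a smooth $\chi:M\to[0,1]$, supported in $U$ and equal to $1$ near $\XX$. Choose $a$ and $c_0$ so that Lemma~\ref{l:agmon} holds both for $\eta$ on $\supp(1-\chi)$ and for $dh$ on $\supp d\chi$. Proposition~\ref{p:rates} applies to $\eta$ and to $dh$, and the resulting rates $\ell_{k,j}$ accumulate only at $0$. So we can fix $0<2\epsilon_0<\ell<a$ such that none of them is within $2\epsilon_0$ of $\ell$. For $\mu\gg0$ and all $y$, we then have
\begin{equation}\label{e:gap}
|D_{u_{\mu,iy}}|\text{ and }|D_{\mu h}|\text{ have no eigenvalue in }\big[e^{-(\ell+\epsilon_0)\mu},e^{-(\ell-\epsilon_0)\mu}\big]\;.
\end{equation}

\subsection{Separation of levels for an exact form}

Let $P^h$ be the spectral projection of $D_{\mu h}$ for $[-e^{-\ell\mu},e^{-\ell\mu}]$. Call a function $f$ \emph{admissible} if $f=\varphi\circ h$, where $\varphi\in C^\infty(\R,\R)$ is locally constant near the set of critical values of $h$. That set is compact and has measure zero. Therefore $h$ is a uniform limit of admissible functions.

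The next proof uses level sets with mixed boundary conditions, as in \cite{LNV}.

\begin{lem}\label{l:levels}
If $f$ is admissible, then $[f,P^h]=O(e^{-c\mu})$.
\end{lem}

\begin{proof}
Write $P=P^h$. By self-adjointness, it is enough to estimate $(1-P)fP$. By Lemma~\ref{l:agmon}, only the values of $f$ near the critical points of $h$ matter. There, $f$ is a linear combination of $1$ and finitely many functions $1_{\{h>t\}}$, with $t$ a regular value. So we fix such a $t$, and we may replace $1_{\{h>t\}}$ with any bounded function that agrees with it near the critical points.

Take $b>0$ so that $[t-b,t+b]$ contains no critical value. Let $a'$ be the exponent given by Lemma~\ref{l:agmon} for $h^{-1}([t-b,t+b])$. Choose $0<2\vartheta<\min\{a',b,\epsilon_0\}$ so that $t+\ell+\vartheta$ is a regular value. Let $\phi:M\to[0,1]$ be smooth, vanishing near $\{h\le t\}$ and equal to $1$ on $\{h\ge t+\vartheta\}$. Put $N=h^{-1}([t,t+\ell+\vartheta])$.

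Let $v\in\im P$ be a unit vector, and let $\beta=e^{\mu(h-t)}\phi v$. By \eqref{e:gap}, $\|d_{\mu h}v\|\le e^{-(\ell+\epsilon_0)\mu}$. Since $d\beta=e^{\mu(h-t)}(d\phi\wedge v+\phi\,d_{\mu h}v)$, we get
\[
\|d\beta\|_{L^2(N)}\le Ce^{(\vartheta-a')\mu}+e^{(\vartheta-\epsilon_0)\mu}\le Ce^{-\vartheta\mu}\;.
\]
Consider the de~Rham complex of $N$ with the relative boundary condition on $\{h=t\}$ and the absolute one on the rest of $\partial N$. It is elliptic \cite{Gi}, so its differential has closed range. Hence there is a form $\beta'$ in its domain with $d\beta'=d\beta$ on $N$ and $\|\beta'\|\le Ce^{-\vartheta\mu}$.

Let $\phi'$ be a cut-off function equal to $1$ on $\{h\le t+\ell\}$ and vanishing near $\{h\ge t+\ell+\vartheta\}$. Extend $v'=\phi'e^{-\mu(h-t)}\beta'$ by zero. By the boundary condition, $v'$ is in the $L^2$ domain of $d$ on $M$. We have $\|v'\|\le Ce^{-\vartheta\mu}$ and
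\[
d_{\mu h}(\phi v-v')=(1-\phi')\,d_{\mu h}v-e^{-\mu(h-t)}d\phi'\wedge\beta'=O\big(e^{-(\ell+\vartheta)\mu}\big)\;.
\]
On the coexact part of $\ker P$, the operator $d_{\mu h}$ is bounded below by $e^{-\ell\mu}$. So the coexact component of $(1-P)\phi v$ is $O(e^{-\vartheta\mu})$.

The Hodge star exchanges exact and coexact forms, replacing $h$ with $-h$ and twisting by the orientation line bundle. The same argument, applied to $-h$ with these coefficients, shows that the exact component of $(1-P)1_{\{h<t\}}v$ is $O(e^{-c\mu})$. This form equals $-(1-P)1_{\{h>t\}}v$, which completes the proof.
\end{proof}

\subsection{Complex variation of the periods}

For $w\in\C^r$, let
\[
D(w)=D_{\mu\eta}+\cl(w\cdot\omega)=d(w)+\delta(w)\;,
\]
where $d(w)=d_{u_{\mu,w}}$, and $\delta(w)$ is the adjoint of $d(-\bar w)$. This family is holomorphic in $w$, and $D(iy)=D_{u_{\mu,iy}}$ is self-adjoint.

\begin{prop}\label{p:family}
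There is some $\kappa>0$ such that, for $\mu\gg0$ and $|\Re w|\le\kappa\mu$, the circle $|s|=e^{-\ell\mu}$ lies in the resolvent set of $D(w)$. The corresponding Riesz projection $P(w)$ is holomorphic in $w$, preserves degrees and commutes with $d(w)$. Moreover, uniformly in $w$:
\begin{enumerate}[{\rm(i)}]
\item $P(w)-P(0)$ and $(1-\chi)P(w)$ are $O(e^{-c\mu})$, and $\|d(w)P(w)\|\le1$;
\item $1-P(w)=d(w)K(w)+K(w)d(w)$, with $\|K(w)\|\le4e^{\ell\mu}$;
\item $[f,P(0)]=O(e^{-c\mu})$ for every admissible $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $w=x+iy$ and $N=\supp(1-\chi)$. For $|s|=e^{-\ell\mu}$, the resolvent $R_0=(D(iy)-s)^{-1}$ has norm at most $2e^{\ell\mu}$ by \eqref{e:gap}. Splitting it with the projection $S$ of Lemma~\ref{l:agmon}, we obtain
\[
\|1_NR_0\|,\ \|R_01_N\|\le2e^{(\ell-a)\mu}+2(c_0\mu)^{-1}\le C\mu^{-1}\;.
\]
By \eqref{e:U}, the perturbation $V=\cl(x\cdot\omega)$ is supported in $N$, and $\|V\|\le C\kappa\mu$. So $\|VR_0\|\le1/2$ if $\kappa$ is small. Then $R=(D(w)-s)^{-1}=R_0(1+VR_0)^{-1}$ exists, and
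\[
\|R\|\le4e^{\ell\mu}\;,\quad R-R_0=-R_01_NVR_0(1+VR_0)^{-1}=O(\mu^{-1})\;.
\]
Integration on the circle gives
\[
P(w)-P(iy)=O(e^{-\ell\mu})\;,\quad\|D(w)P(w)\|\le1\;,\quad\|D(w)^{-1}(1-P(w))\|\le4e^{\ell\mu}\;.
\]

The operator $D(w)^2=d(w)\delta(w)+\delta(w)d(w)$ preserves degrees and commutes with $d(w)$. So the same is true of $P(w)$, which is also a Riesz projection of $D(w)^2$. The operator $d(w)P(w)$ is a homogeneous component of $D(w)P(w)$. Similarly, $K(w)=\delta(w)D(w)^{-2}(1-P(w))$ is a homogeneous component of $D(w)^{-1}(1-P(w))$. Taking a homogeneous component does not increase the norm. This proves (ii) and the last part of (i).

By \eqref{e:U}, $D(iy)\chi-\chi D_{\mu h}=\cl(d\chi)$. Hence $Y=(1-P(iy))\chi P^h$ satisfies
\[
D(iy)Y-YD_{\mu h}=(1-P(iy))\,\cl(d\chi)P^h=O(e^{-a\mu})\;.
\]
By \eqref{e:gap}, the left-hand side has norm at least $\frac12e^{-\ell\mu}\|Y\|$. So $Y=O(e^{(\ell-a)\mu})$. The same argument applies to the adjoint of $P(iy)\chi(1-P^h)$. Since also $(1-\chi)P(iy)=O(e^{-a\mu})$, we conclude that
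\[
P(iy)=\chi P^h+O(e^{-c\mu})\;.
\]
The operator $\chi P^h$ is independent of $y$, which gives the rest of (i). Part (iii) follows from Lemma~\ref{l:levels}.
\end{proof}

Let $E=\im P(0)$ and $m_k=\#\{\,j\mid\ell_{k,j}>\ell\,\}$. Then $\dim E^k=b_k+m_k+m_{k+1}$ for $\mu\gg0$. Define
\[
L(w)=P(0)\chi P(w):\Omega\to E\;,\quad I(w)=P(w)\big(L(w)|_E\big)^{-1}:E\to\Omega\;.
\]
These maps are holomorphic in $w$, and $L(w)I(w)=1$ and $I(w)L(w)=P(w)$. Up to $O(e^{-c\mu})$, they equal $P(0)$ and the inclusion of $E$, respectively. They are chain maps for the differential
\[
A(w)=L(w)\,d(w)\,I(w)
\]
on $E$. Put also $a_{k,j}(w)=L(w)(\alpha_{k,j})_{u_{\mu,w}}\in E^k$.

For $\gamma\in\Z^r$, the function $q=e^{2\pi i\gamma\cdot\Theta}$ equals $1$ on $\supp\chi$, and $D(w+2\pi i\gamma)=q^{-1}D(w)q$. So the translation by $2\pi i\gamma$ changes $L$, $I$ and $\alpha_u$ to $Lq$, $q^{-1}I$ and $q^{-1}\alpha_u$. Therefore \emph{$A(w)$ and $a_{k,j}(w)$ are holomorphic, $2\pi i\Z^r$-periodic, and bounded by $e^{C\mu}$ on the tube $|\Re w|\le\kappa\mu$.}

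\section{Derivatives of the Gram determinants}\label{s:gram}

\begin{thm}\label{t:gram}
As $\mu\to+\infty$, we have $\partial_z\log G_k(z\tilde h)\to\sigma_k$, uniformly in $\nu$. The error is $O(\mu^{-1})$ if $\eta$ is a Morse form.
\end{thm}

\subsection{Two periodic functions}

Fix $k$ with $b=b_k>0$, and let $m=m_k$. Following \eqref{e:wedge}, define
\[
v_-(w)=\Lambda^m\big(A(w)|_{E^{k-1}}\big)\;,\quad v_+(w)=a_{k,1}(w)\wedge\dots\wedge a_{k,b}(w)\wedge v_-(w)\;.
\]
They take values in $\operatorname{Hom}(\Lambda^mE^{k-1},\Lambda^pE^k)$, with $p=m$ and $p=m+b$, respectively. Put
\[
s_-=-\sum_{j\le m}\ell_{k,j}\;,\quad s_+=s_-+\sigma_k\;,\quad C_0=2m+b\;.
\]

Given $0<\epsilon<1$, choose an admissible $f$ with $\|f-h\|_\infty\le\epsilon$. If $\eta$ is a Morse form, then $\XX$ is finite, and we also arrange that $f=h$ on $\XX$. Let $F=P(0)f|_E$, a self-adjoint operator on $E$. By Proposition~\ref{p:family},
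\begin{equation}\label{e:intertwine}
fI(w)-I(w)F=O(e^{-c\mu})\;,\quad L(w)f-FL(w)=O(e^{-c\mu})\;.
\end{equation}
On each of the two spaces of homomorphisms, define an operator $\FF$ by
\[
e^{t\FF}v=\Lambda^p(e^{tF})\,v\,\Lambda^m(e^{-tF})\;.
\]
It is self-adjoint, and bounded uniformly in $\mu$.

\begin{lem}\label{l:growth}
There is some $\kappa'>0$, depending on $f$, with the following property. For $\mu\gg0$, $y\in\R^r$ and real $t$ with $|t|\le\kappa'\mu$, the rank of $A(iy+t\lambda)$ on $E^{k-1}$ is $m$ and, uniformly in $t$ and $y$,
\[
\Big|\log\big\|e^{-t\FF}v_\pm(iy+t\lambda)\big\|-s_\pm(\mu+t)\Big|\le C_0\epsilon|t|+o(\mu)\;.
\]
\end{lem}

\begin{proof}
Let $w=iy+t\lambda$ and $u=u_{\mu+t,iy}=u_{\mu,w}+th$. Consider the complexes $(\Omega,d_u)$ and $E_t=(E,e^{-tF}A(w)e^{tF})$. The operators
\[
\Phi=e^{-tF}L(w)e^{th}\;,\quad\Psi=e^{-th}I(w)e^{tF}
\]
are chain maps between them, and $\Phi(\alpha_{k,j})_u=e^{-tF}a_{k,j}(w)$. We have $\Phi\Psi=1$. The homotopy $e^{-th}K(w)e^{th}$ between $1$ and $\Psi\Phi$ has norm at most $4e^{\ell\mu+2|t|\|h\|_\infty}$. By \eqref{e:intertwine} and Duhamel's formula,
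\[
\big\|e^{-tf}I(w)e^{tF}-I(w)\big\|\le C|t|e^{2|t|\|f\|_\infty-c\mu}\le1
\]
if $\kappa'$ is small, and likewise for $L(w)$. Hence $\|\Phi\|,\|\Psi\|\le3e^{\epsilon|t|}$.

By Proposition~\ref{p:rates}, the Betti numbers of $E_t$ are the Novikov numbers. The formula for the dimensions of $E$ then determines the ranks of $A(w)$, by induction on the degree. For $j\le m$, we have $\log\tau_{k,j}(u)=\ell_{k,j}(\mu+t)+o(\mu)$ with $\ell_{k,j}>\ell+\epsilon_0$. So, for small $\kappa'$, the norm of the homotopy is negligible compared with $\tau_{k,j}(u)$. Lemma~\ref{l:stab}, applied in both directions, gives
\[
|\log\tau_{k,j}(E_t)-\log\tau_{k,j}(u)|\le2\epsilon|t|+O(1)\;.
\]
It also shows that the logarithm of the Gram determinant of the classes $[e^{-tF}a_{k,j}(w)]$ differs from $\log G_k(u)$ by at most $2b\epsilon|t|+O(1)$. Now apply \eqref{e:wedge} to $E_t$, and use Proposition~\ref{p:rates}.
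\end{proof}

\subsection{Absence of cancellation}

\begin{lem}\label{l:eigen}
If $\epsilon$ is small enough, then, for $\mu\gg0$ and $w\in i\R^r$,
\[
\big\|(\lambda\cdot\partial_w-\FF-s_\pm)v_\pm(w)\big\|\le(C_0+2)\,\epsilon\,\|v_\pm(w)\|\;.
\]
If $\eta$ is a Morse form, the factor $(C_0+2)\epsilon$ can be replaced with $O(e^{-c\mu})$.
\end{lem}

\begin{proof}
Omit the sign $\pm$, and expand $v(w)=\sum_{\gamma\in\Z^r}v_\gamma e^{\gamma\cdot w}$. The bound on the tube gives $\|v_\gamma\|\le e^{C\mu-\kappa\mu|\gamma|}$. So there is a finite set $\mathcal A\subset\Z^r$, \emph{independent of $\mu$ and $\epsilon$}, such that
\begin{equation}\label{e:tail}
\sum_{\gamma\notin\mathcal A}(1+|\gamma|)\|v_\gamma\|\le e^{(s-1)\mu}\quad(\mu\gg0)\;.
\end{equation}
Take $\epsilon$ so small that the numbers $\gamma\cdot\lambda$ ($\gamma\in\mathcal A$) are more than $2(C_0+1)\epsilon$ apart.

Let $B_\gamma=\gamma\cdot\lambda-\FF-s$. Computing $v_\gamma$ as an integral over $\Re w=t\lambda$ and using Lemma~\ref{l:growth}, we get
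\[
\|e^{tB_\gamma}v_\gamma\|\le e^{s\mu+C_0\epsilon|t|+o(\mu)}\quad(t=\pm\kappa'\mu)\;.
\]
Let $v'_\gamma$ be the component of $v_\gamma$ in the spectral subspace where $|B_\gamma|\le(C_0+1)\epsilon$. The two choices of $t$ give
\begin{equation}\label{e:off}
\|v_\gamma-v'_\gamma\|\le e^{s\mu-\epsilon\kappa'\mu+o(\mu)}\;.
\end{equation}
On the other hand, $\|v(iy)\|=e^{s\mu+o(\mu)}$ by Lemma~\ref{l:growth} with $t=0$. So \eqref{e:tail} and \eqref{e:off} show that, up to errors $O(e^{-c\mu})\|v(iy)\|$,
\[
v(iy)=\sum_{\gamma\in\mathcal A}e^{i\gamma\cdot y}v'_\gamma\;,\quad
(\lambda\cdot\partial_w-\FF-s)v(iy)=\sum_{\gamma\in\mathcal A}e^{i\gamma\cdot y}B_\gamma v'_\gamma\;.
\]
By the choice of $\epsilon$, terms with different $\gamma$ lie in spectral subspaces of $\FF$ for disjoint intervals. Hence both sums are orthogonal. Since $\|B_\gamma v'_\gamma\|\le(C_0+1)\epsilon\|v'_\gamma\|$, the first claim follows.

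If $\eta$ is a Morse form, the function $\prod_{x\in h(\XX)}(f-x)$ vanishes near $\XX$. By Lemma~\ref{l:agmon} and Proposition~\ref{p:family}~(iii), $\prod_{x\in h(\XX)}(F-x)=O(e^{-c\mu})$. So the spectra of the operators $B_\gamma$ ($\gamma\in\mathcal A$) lie within $O(e^{-c\mu})$ of a finite set $\Sigma$, which is independent of $\mu$ and $\epsilon$. Choose $(C_0+1)\epsilon$ less than the modulus of every nonzero element of $\Sigma$. Then $\|B_\gamma v'_\gamma\|=O(e^{-c\mu})\|v'_\gamma\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gram}}

Let $y=\nu\lambda$ and $u=u_{\mu,iy}$. By \eqref{e:gauge}, we have to estimate the complex derivative $\partial_t\log G_k(u+t\tilde h)$ at $t=0$. For small $t\in\C$, let
\[
\Psi(t)=e^{-th}I(iy+t\lambda)e^{tF}\;,\quad W_\pm(t)=\Lambda^p\Psi(t)\circ e^{-t\FF}v_\pm(iy+t\lambda)\;.
\]
The image of $\Psi(t)$ is a subcomplex of $(\Omega,d_{u+t\tilde h})$, and it contains representatives of the classes that define $G_k$. As in \eqref{e:wedge}, their Gram determinant in this subcomplex is
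\[
\widehat G(t)=\|W_+(t)\|^2/\|W_-(t)\|^2\;.
\]
The subcomplex has fewer exact forms than $\Omega$, so $\widehat G(t)\ge G_k(u+t\tilde h)$. Equality holds at $t=0$, where the subcomplex is a spectral subspace of $D_u$. Both functions are smooth, since the Betti numbers are constant. Hence they have the same first derivatives at $t=0$.

The maps $W_\pm$ are holomorphic. Therefore
\begin{equation}\label{e:der}
\partial_z\log G_k(z\tilde h)=\frac{\langle W_+'(0),W_+(0)\rangle}{\|W_+(0)\|^2}-\frac{\langle W_-'(0),W_-(0)\rangle}{\|W_-(0)\|^2}\;.
\end{equation}
Cauchy's estimate gives $\partial_wI(iy)=O(e^{-c\mu})$. So, by \eqref{e:intertwine},
\[
\Psi'(0)=(f-h)\Psi(0)+O(e^{-c\mu})\;.
\]
Moreover $\Psi(0)$ maps $E$ onto $\im P(iy)$, and is an isometry up to $O(e^{-c\mu})$. The derivative of $e^{-t\FF}v_\pm(iy+t\lambda)$ at $0$ is $(\lambda\cdot\partial_w-\FF)v_\pm(iy)$. By Lemma~\ref{l:eigen}, each quotient in \eqref{e:der} differs from the corresponding $s_\pm$ by at most
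\begin{equation}\label{e:err}
p\,\|P(iy)(f-h)P(iy)\|+2(C_0+2)\epsilon+O(e^{-c\mu})\;.
\end{equation}
The first term is at most $p\epsilon$. Since $s_+-s_-=\sigma_k$ and $\epsilon$ is arbitrarily small, the convergence follows, uniformly in $\nu$.

If $\eta$ is a Morse form, keep a small $\epsilon$ fixed. The second term of \eqref{e:err} can be dropped, by Lemma~\ref{l:eigen}. Since $f$ is locally constant near $\XX$ and equals $h$ on $\XX$, we have $|f-h|\le C|\eta|^2$ on $M$. So the first term is $O(\mu^{-1})$ by \eqref{e:bochner}.\qed

\section{Asymptotics of the zeta invariant}\label{s:limit}

\subsection{Preliminaries on the Ray--Singer and Milnor metrics}

Let $\mathsf N$ be the degree operator and $\theta(s,z)=-\Str(\mathsf N\Delta_z^{-s})$, with the kernel omitted. By \cite[(1.5)]{AKL},
\[
\partial_z\Str\big(\mathsf Ne^{-t\Delta_z}\big)=-t\Str\big({\eta\wedge}\,\delta_ze^{-t\Delta_z}\big)\;.
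\]
Where the dimensions of the kernels are locally constant, the Mellin transform gives $\partial_z\theta(s,z)=s\,\zeta(s+1,z)$. Thus, with a prime for $\partial_s$,
\begin{equation}\label{e:theta}
\zeta(1,z)=\partial_z\theta'(0,z)\quad(|\mu|\gg0)\;.
\end{equation}

Let $X$ satisfy (b). Its perturbed Morse complex \cite[Section~6.2]{AKL} has a basis $\mathbf e_p$ indexed by the zeros of $X$. The differential is $\bfd_z\mathbf e_q=\sum\pm e^{z\int_\gamma\eta}\mathbf e_p$, where the sum runs over the finitely many instantons $\gamma$ from a zero $p$ to $q$. Integration on the unstable manifolds $W^-_p$ gives a quasi-isomorphism $\Int_z$ from $(\Omega,d_z)$ to this complex, and
\[
\Int_z(\alpha_{z\tilde h})=\sum_p\sum_{\tilde p\in\pi^{-1}(p)}e^{-z\tilde h(\tilde p)}\Big(\int_{W^-_{\tilde p}}\alpha\Big)\,\mathbf e_p\;.
\]
This sum is finite, because the lifted unstable manifolds $W^-_{\tilde p}$ are relatively compact.

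In each degree $k$, choose a family $S_k$ of basis vectors that $\bfd_z$ maps to a basis of its image for $\mu\gg0$. Let $\mathbf a_k(z)$ be the family of vectors $\Int_z((\alpha_{k,j})_{z\tilde h})$. The torsion is
\[
T(z)=\prod_k\det\big[\bfd_zS_{k-1},\,\mathbf a_k(z),\,S_k\big]^{(-1)^k}\;.
\]
Each determinant is a nonzero finite sum $\sum_jc_je^{x_jz}$ with real exponents. Let $\deg T$ be the alternating sum of their largest exponents. Then, uniformly in $\nu$,
\begin{equation}\label{e:T}
T'(z)/T(z)=\deg T+O(e^{-c\mu})\;.
\end{equation}

The Bismut--Zhang theorem \cite[Theorem~0.2]{BZ1}, \cite[Theorem~0.2]{BZ2} concerns a flat bundle $\mathcal L$ with an arbitrary Hermitian metric $g^{\mathcal L}$, and an arbitrary metric $g$ on $M$. It states that the Ray--Singer and Milnor metrics on $\det H^\bullet(M,\mathcal L)$ satisfy
\[
\log\big(\|\cdot\|_{\rm RS}^2/\|\cdot\|_{\rm M}^2\big)=-\int_M\operatorname{tr}\big((g^{\mathcal L})^{-1}\nabla g^{\mathcal L}\big)\wedge(-X)^*\psi\;.
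\]
For the line bundle defined by $d_z$, the trace is $-2\mu\eta$. The generator of the determinant line given by our bases has squared Milnor norm $|T(z)|^2$. Its squared Ray--Singer norm is $e^{\theta'(0,z)}\prod_kG_k(z\tilde h)^{(-1)^k}$. Hence, for $\mu\gg0$,
\begin{equation}\label{e:BZ}
\theta'(0,z)=2\mu\int_M\eta\wedge(-X)^*\psi+\log|T(z)|^2-\sum_k(-1)^k\log G_k(z\tilde h)\;.
\end{equation}
We also use the transgression formula \cite[Theorem~3.7]{BZ1}, in the form
\begin{equation}\label{e:stokes}
\int_Mdf\wedge(-X)^*\psi=-\int_Mf\,e(g)+\sum_{X(p)=0}(-1)^{\ind p}f(p)\quad(f\in C^\infty(M,\R))\;.
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}

By \eqref{e:theta} and \eqref{e:BZ}, for $\mu\gg0$,
\begin{equation}\label{e:formula}
\zeta(1,z)=\int_M\eta\wedge(-X)^*\psi+\frac{T'(z)}{T(z)}-\sum_k(-1)^k\partial_z\log G_k(z\tilde h)\;.
\end{equation}
Apply \eqref{e:T} and Theorem~\ref{t:gram}. If all $b_k$ vanish, the last sum is absent, and the error is exponentially small.\qed

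\subsection{Proof of Theorem~\ref{t:cases}}

Replacing $\eta$ with $\eta+df$, and $\tilde h$ with $\tilde h+f$, adds $-\sum_p(-1)^{\ind p}f(p)$ to $\deg T$. So, by \eqref{e:stokes},
\begin{equation}\label{e:vareta}
\bfz(g,\eta+df)-\bfz(g,\eta)=-\int_Mf\,e(g)-\sum_k(-1)^k\big(\sigma_k(\tilde h+f)-\sigma_k(\tilde h)\big)\;.
\end{equation}
For the zero form, $\bfz$ and all $\sigma_k$ vanish. Thus (i) amounts to $\sigma_k(h)=-\sum_j\rho_{k,j}(h)$.

Here $G_k(\mu h)$ is the Gram determinant of a fixed basis of $H^k(M)$ for the quotient norm induced by $\|e^{-\mu h}\,\cdot\,\|$. Choose a basis $\xi_j$ adapted to the kernels of the restrictions to the sets $\{h<t\}$. So $\xi_j$ restricts to zero for $t<\rho_{k,j}$, and the dual functional $\xi_j^*$ annihilates the kernel for $t>\rho_{k,j}$. For any $\epsilon>0$, the class $\xi_j$ has a representative supported in $\{h>\rho_{k,j}-\epsilon\}$. By Poincar\'e duality, $\xi_j^*$ is given by a closed $(n-k)$-form, twisted by the orientation bundle, supported in $\{h<\rho_{k,j}+\epsilon\}$. Hence
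\[
\|\xi_j\|\le Ce^{-\mu(\rho_{k,j}-\epsilon)}\;,\quad\|\xi_j^*\|\le Ce^{\mu(\rho_{k,j}+\epsilon)}\;.
\]
Hadamard's inequality for the two bases bounds $G_k$ and $G_k^{-1}$. Letting $\epsilon\to0$ proves (i).

Now assume (a)--(c). By Theorem~\ref{t:main} and \eqref{e:la}, $\zeta_\sm(1,z)=x+O(\mu^{-1})$ for some $x\in\R$. By \cite[Section~4.2]{AKL}, for $\mu\gg0$, the operator $\Delta_z$ has a bounded number of eigenvalues in $[0,e^{-c\mu}]$, and the rest are at least $C\mu$. So the nonzero small eigenvalues are those with $\ell_{k,j}>0$. Their contribution to $\theta'(0,z)$ is
\[
\theta'_\sm(0,z)=-2\sum_{\ell_{k,j}>0}(-1)^k\log\tau_{k,j}=2\mu\sum_{k,j}(-1)^{k-1}\ell_{k,j}+o(\mu)\;.
\]
By \eqref{e:theta} and its analogue for the large spectrum \cite[(1.6)]{AKL}, we have $\partial_\mu\theta'_\sm(0,z)=2\Re\zeta_\sm(1,z)$. Integrating in $\mu$ identifies $x$ and proves (ii).\qed

\begin{ex}\label{x:circle}
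On the circle, take a Morse function $h$ with two minima of value $0$ and two maxima of value $a$. Take $\eta=dh$, a metric satisfying (a), and $X=-\operatorname{grad}h$. Then (a)--(d) hold, with $a_1=a$ and $m_1^1=1$. By \cite[Section~5.5]{AKL}, $\zeta_\sm(1,z)$ is minus the supertrace of $h$ compressed to the eigenspaces of the nonzero small eigenvalues. These are spanned by a function and a 1-form, which concentrate at the minima and at the maxima, respectively. So $\zeta_\sm(1,z)\to a$, in agreement with Theorem~\ref{t:cases}. The expression of \cite[Theorem~1.2~(ii)]{AKL} gives $e^a-1$.
\end{ex}

\section{Prescription of the limit}

We prove Theorem~\ref{t:prescribe}. In \eqref{e:z}, only $\psi$ depends on the metric, and it does so locally. Suppose $g'=g$ outside a compact subset of a ball where $\eta=df$. Then \eqref{e:stokes} gives
\begin{equation}\label{e:varg}
\bfz(g',\eta)-\bfz(g,\eta)=-\int f\,\big(e(g')-e(g)\big)\;.
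\end{equation}
By a partition of unity, any two metrics are joined by finitely many changes of this kind. If $n$ is odd, then $e=0$, and (ii) follows from \eqref{e:varg} and \eqref{e:vareta}.

Let $n$ be even. Choose a coordinate cube $Q\subset B$ on which $\eta=dx_1$, and first change $g$ inside $B$ so that it is Euclidean on $Q$. Take a metric $g_1$ on $Q$ that is Euclidean near $\partial Q$ and contains a piece of a round sphere. Then $e(g_1)\not\equiv0$, while $\int_Qe(g_1)=0$ by the Gauss--Bonnet theorem on the torus.

After pulling back $g_1$ by a compactly supported diffeomorphism of the interior of $Q$, we can assume $J=\int_Qx_1\,e(g_1)\ne0$. Otherwise, differentiating along flows would give $\int_Q(Vx_1)\,e(g_1)=0$ for all compactly supported vector fields $V$, forcing $e(g_1)=0$. A reflection in $x_1$ changes the sign of $J$. Tiling $Q$ with $N^n$ copies of $g_1$ scaled by $1/N$ replaces $J$ with $N^{n-1}J$.

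By \eqref{e:varg}, $\bfz$ is therefore unbounded above and below on the convex set of metrics that agree with $g$ outside $Q$. It is continuous along segments, so it takes every real value.

Finally, if $M$ is oriented, the antilinear Hodge star intertwines $\Delta_z$ in degree $k$ with $\Delta_{-z}$ in degree $n-k$. For even $n$, this and $\Str(\Delta_z^{-s})=0$ give $\theta(s,-z)=-\theta(s,z)$. By \eqref{e:theta}, $\zeta(1,-z)=\zeta(1,z)$ for $|\mu|\gg0$. Hence $\bfz_-=\bfz$.\qed

\begin{ex}\label{x:odd}
On a sphere of odd dimension, Theorem~\ref{t:cases} gives $\bfz(g,dh)=\min h-\max h\le0$. So no positive limit occurs, contrary to the odd case of \cite[Theorem~1.3]{AKL}.
\end{ex}

\begin{ex}\label{x:nonor}
Let $W$ be a 4-dimensional handlebody with one 0-handle, two 1-handles $a$ and $t$, and one 2-handle attached along $R=a^2[a,tat^{-1}]$. Suppose $a$ reverses the orientation and $t$ preserves it. Let $M$ be the double of $W$, and let $[\eta]$ be the pull-back of the class with periods $0$ on $a$ and $1$ on $t$.

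The abelianized Fox derivative is $\partial R/\partial a=1+a+a^2(1-a)(1-t)$. It equals $2$ at $a=1$, and $2(1-t)$ at $a=-1$. So, up to monomials, the torsion of $W$ is $2/(t-1)$, and its torsion twisted by the orientation character is constant. By multiplicativity and duality of torsion \cite{Mi}, all $b_k$ of $M$ vanish and $T(z)=Ce^{xz}/(e^z-1)$ for some constants $C\ne0$ and $x$. In this acyclic case, \eqref{e:formula} also holds for $\mu\ll0$. Thus $\bfz_--\bfz=1$ for every metric and every representative of the class. The two limits cannot be made equal on this non-orientable manifold.
\end{ex}

\section{The limit distribution}

We prove Theorem~\ref{t:dist}. Fix $\mu\gg0$ and let
\[
S(t,y)=\Str\big({\eta\wedge}\,\delta(iy)e^{-tD(iy)^2}\big)\;.
\]
By gauge invariance, $S(t,\cdot)$ is a function on the torus $\R^r/2\pi\Z^r$, and $S(t,\nu\lambda)$ is the supertrace in \eqref{e:Zmu}. The line $\R\lambda$ is dense in this torus.

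As $t\downarrow0$, $S(t,y)$ has an asymptotic expansion that is uniform in $y$, with continuous coefficients. By \cite[Section~3.6]{AKL}, $S(t,\nu\lambda)=O(t^{-1/2})$ for each $\nu$. So the coefficients of the more singular powers vanish for all $y$, and $|S(t,y)|\le C_\mu t^{-1/2}$ for $t\le1$.

By Proposition~\ref{p:rates}, $\dim\ker D(iy)$ is independent of $y$. The first positive eigenvalue of $D(iy)^2$ is therefore bounded below on the torus. Hence $|S(t,y)|\le C_\mu e^{-c_\mu t}$ for $t\ge1$.

Fubini's theorem now applies to \eqref{e:Zmu}. Together with \eqref{e:zeta}, it gives
\[
\langle Z_\mu,f\rangle=\frac1{2\pi}\int_{-\infty}^\infty\zeta(1,z)\hat f(\nu)\,d\nu\;,
\]
where $\zeta(1,z)$ is bounded in $\nu$. So $Z_\mu$ is tempered, and
\[
|\langle Z_\mu,f\rangle-\bfz f(0)|\le\frac1{2\pi}\|\hat f\|_{L^1}\sup_\nu|\zeta(1,z)-\bfz|\;.
\]
By Theorem~\ref{t:main}, the right-hand side tends to $0$, uniformly on bounded sets of Schwartz functions.\qed

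\end{document}
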